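\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\dZ}[1]{\left\{#1\right\}}

\begin{document}

\baselineskip=17pt

\title{Diophantine approximation in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\xi$ be a transcendental real number and let $n\ge 2$ be an
integer. Write $H(P)$ for the maximum of the absolute values of the
coefficients of a polynomial $P$, and $H(\alpha)$ for the height of
the minimal polynomial over $\bZ$ of an algebraic number $\alpha$.
By the box principle, the conditions
\begin{equation}
 \label{uniform}
 \deg P\le n,\quad H(P)\le X,\quad |P(\xi)|\le X^{-\omega}
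\end{equation}
have a non-zero solution $P\in\bZ[T]$ for every large $X$ when
$\omega<n$. Davenport and Schmidt \cite{DS} showed that this never
happens when $\omega>2n-1$. They also found infinitely many
algebraic integers $\alpha$ of degree at most $n$ with
\begin{equation}
 \label{integers}
 |\xi-\alpha|\ll H(\alpha)^{-[(n+1)/2]},
\end{equation}
whereas the exponent for almost all $\xi$ is $n$.

The optimal exponent is $(3+\sqrt5)/2$ for quadratic polynomials
in (\ref{uniform}) and for cubic integers in (\ref{integers}).
This results from \cite{DS}, from work of Arbour and Roy, and from
Roy's construction of extremal numbers (see \cite{Ro}). For large
$n$, the best published bounds gain only a term of lower order.
Po\"els \cite{Pa} replaces $2n-1$ by $2n-n^{1/3}/3+O(1)$, and
Po\"els and Roy \cite{PR} add a multiple of $\sqrt n$ to the
exponent in (\ref{integers}). In Wirsing's problem of approximation
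by algebraic numbers, on the other hand, the exponent $n/2$ has
been raised to $0.765\,n$ \cite{Pb}. One would thus like to know
whether the factor two in the bounds of Davenport and Schmidt
reflects the behaviour of actual real numbers.

We do not settle this question as it stands. We answer it when the
approximation is required for all $X$ in a long interval
$[X_0,X_0^A]$, rather than for all large $X$. In that setting the
exponent $2n$ is asymptotically optimal, and we determine the exact
order of the second term.

On a bounded interval, one very good approximation and its powers
may solve (\ref{uniform}) throughout, with any $\omega$. To exclude
this, we consider the following two conditions on $X$.
\begin{itemize}
\item[(P)] There are two non-zero relatively prime polynomials in
 $\bZ[T]$ which satisfy (\ref{uniform}).
\item[(A)] There is an algebraic number $\alpha$ of degree at most
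 $n$ with $X^{1/2}\le H(\alpha)\le X$ and
 $|\xi-\alpha|\le X^{-\omega}$.
\end{itemize}
Let $\omega(n,A)$ be the supremum of all $\omega$ for which there
exist a real number $\xi$ and arbitrarily large $X_0$ such that (P)
holds for each $X\in[X_0,X_0^A]$. Define $\omega^*(n,A)$ in the
same way from (A).

\begin{theorem}
 \label{main}
There is an absolute constant $c>1$ such that, for $c\le A\le n$,
\[
 2n-c\sqrt{nA}\ \le\ \omega(n,A)\ \le\ 2n-c^{-1}\sqrt{nA}.
\]
The same inequalities hold for $\omega^*(n,A)$.
\end{theorem}

The lower bounds come from the explicit numbers
\[
 \xi_r=\sum_{k=0}^\infty 2^{-(r+1)^k},
\]
with an integer $r$ slightly smaller than $n$. For these numbers
the intervals in question cover nearly all heights. To state this,
we measure densities of subsets of $[3,\infty)$ with respect to the
variable $\log\log X$.

\begin{corollary}
 \label{density}
Fix $0<\epsilon\le 1/400$, let $n$ be sufficiently large, and put
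$\omega=(2-\epsilon)n$. For a suitable $r$, the number $\xi_r$
satisfies both (P) and (A) for all $X$ outside a set of upper
density $O_\epsilon(1/\log n)$. Conversely, for every real number
$\xi$, the condition (P) fails on a set of lower density
$\gg 1/\log n$.
\end{corollary}

With $r$ slightly larger than $n/2$, the same numbers separate
algebraic integers from algebraic numbers by the full factor two.

\begin{theorem}
 \label{thm-integers}
Let $1\le A\le n/3600$. For $\xi=\xi_r$ with a suitable $r$, there
are arbitrarily large $X_0$ such that, for each $X\in[X_0,X_0^A]$,
\begin{itemize}
\item[(a)] the condition (A) holds with $\omega=n+1$;
\item[(b)] every algebraic integer $\alpha$ of degree at most $n$
 and height at most $X$ satisfies
 \[
  |\xi-\alpha|\ge X^{-n/2-3\sqrt{nA}}.
 \]
\end{itemize}
\end{theorem}

Property (b) alone is easy to obtain by placing $\xi$ very close to
a rational number, but then (a) fails. We stress that these results
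give no information on the heights between consecutive intervals.
So they do not provide counterexamples to statements that involve
all large $X$.

After some preliminaries in Section 2, we prove the upper bound in
Section 3. Two pairs of polynomials as in (P) are shown to be
related by a matrix of polynomials of small degree, whose
determinant is very small at $\xi$. In Section 4 we approximate
$\xi_r$ by means of Pad\'e approximants to the binomial $(1+S)^r$,
a tool which goes back to Thue. Section 5 deals with algebraic
integers, and Section 6 completes the proofs. Numbers with large
partial quotients were used recently by Moshchevitin \cite{Mo} to
construct singular points $(\xi,\xi^3)$, through a different
argument.

\section{Preliminary estimates}

In this section and the next, $\xi$ is any real number and implied
constants depend only on $n$ and $\xi$. For non-zero $P\in\bZ[T]$,
put
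\[
 h(P)=\log H(P) \et \ell(P)=-\log|P(\xi)|,
\]
the value $\ell(P)=\infty$ being allowed. We use three standard
estimates for polynomials and algebraic numbers of degree at most
$n$ (see Appendix A of \cite{Bu}). The first is Gel'fond's lemma
$h(PQ)=h(P)+h(Q)+O(1)$. The second is Liouville's inequality
\begin{equation}
 \label{liouville}
 |\alpha-\alpha'|\gg \bigl(H(\alpha)H(\alpha')\bigr)^{-n}
 \qquad(\alpha\neq\alpha').
\end{equation}
The third comes from the resultant: if $P$ and $Q$ are relatively
prime, then
\begin{equation}
 \label{resultant}
 \min\{\ell(P),\ell(Q)\}\le h(P)\deg Q+h(Q)\deg P+O(1).
\end{equation}
We also need a bound for determinants. Let $F_1,\dots,F_N$ be
polynomials of degree less than $N\le 2n$ with $H(F_i)\ll e^{h_i}$
and $|F_i(\xi)|\ll e^{h_i-w}$. Expanding them in powers of $T-\xi$,
we get
\begin{equation}
 \label{det}
 |\det(F_1,\dots,F_N)|\ll \exp(h_1+\dots+h_N-w).
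\end{equation}

For exponents close to $2n$, the condition (A) implies (P) in the
following sense.

\begin{lemma}
 \label{AtoP}
Let $1\le D\le n/10$ and $A\ge 12$, and let $X_0$ be sufficiently
large. If (A) holds with $\omega=2n-D$ on $[X_0,X_0^A]$, then (P)
holds with $\omega=2n-10D$ on $[X_0^2,X_0^{A/3}]$.
\end{lemma}

\begin{proof}
Put $\omega=2n-D$, $h_0=\log X_0$ and $\rho=1+2D/n$. Let $\Sigma$
be the set of algebraic numbers $\alpha$ of degree at most $n$ with
$|\xi-\alpha|\le H(\alpha)^{-\omega}$. It contains all the numbers
provided by (A).

Let $h_0\le h\le Ah_0/3$. By (A) at $X=e^{3h}$, the set $\Sigma$
has an element whose height lies in $(e^h,e^{3h}]$. Choose one, say
$\alpha'$, of least height $e^a$. Now apply (A) at
$X=\max\{e^h,e^a/2\}$. It gives $\alpha\in\Sigma$ with
$H(\alpha)<e^a$, and so $H(\alpha)\le e^h$ by the choice of
$\alpha'$. Since $0<|\alpha-\alpha'|\ll e^{-\omega a}$, the
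inequality (\ref{liouville}) yields $(n-D)a\le nh+O(1)$. Thus
$h<a\le\rho h$.

Now let $2h_0\le h\le Ah_0/3$. As $\rho^2<2$, the above applies to
$h/\rho^2$ and to $h/\rho$. We obtain two elements of $\Sigma$
whose heights are distinct and lie in $(e^{h/\rho^2},e^h]$. Their
minimal polynomials are relatively prime, with absolute values
$\ll\exp(-(\omega-1)h/\rho^2)$ at $\xi$. The conclusion follows
because
\[
 (\omega-1)/\rho^2\ge(2n-2D)(1-4D/n)>2n-10D.
 \qedhere
\]
\end{proof}

\section{A Gel'fond type criterion}

Throughout this section, we assume that $1\le D\le n/200$ and we
put $\omega=2n-D$. The next lemma is the main step. Its proof uses
determinants formed with multiples of three polynomials, as do
Schleischitz \cite{Sc} and Po\"els \cite{Pa}. The bound for the
height of a relation is modelled on the bound of Davenport and
Schmidt \cite{DS} for the height of a linear recurrence.

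\begin{lemma}
 \label{small-degree}
Let $3D/n\le\theta\le1/2$. Suppose that (P) holds at $X=e^h$ and at
$X=e^{(1+\theta)h}$, where $h$ is sufficiently large in terms of
$n$ and $\xi$. Then there is a non-zero polynomial $B\in\bZ[T]$
with
\[
 \deg B\le 4D,\quad h(B)\le 7\theta h \et \ell(B)\ge n\theta h.
\]
\end{lemma}

\begin{proof}
Let $P,Q$ be the pair given at $e^h$ and let $R_1,R_2$ be the pair
given at $e^{(1+\theta)h}$. Multiply $P$ by a power of $T-\lambda$,
where $\lambda\in\{0,\dots,n\}$ is not a root of $Q$, and treat
$R_1$ similarly. At the cost of bounded factors in (\ref{uniform}),
we may thus assume that $\deg P=\deg R_1=n$.

Let $R$ be $R_1$ or $R_2$. By the Hilbert--Burch theorem (see
\cite{CSC}), the relations $UP+VQ+WR=0$ over $\bQ[T]$ form a free
module with two generators of degrees $m$ and $n-m$, for some
$m\le n/2$. Moreover, the relations of degree less than $n-m$ are
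multiples of the first generator $\ua$. We normalize $\ua$ so that
its coefficients are relatively prime integers.

Let $M$ be the matrix whose rows are the coefficients of the
polynomials
\[
 T^iP,\quad T^iQ,\quad T^iR\qquad(0\le i<n-m),
\]
all of degree less than $N=2n-m$. The linear relations among these
rows have the basis $\ua,T\ua,\dots,T^{n-2m-1}\ua$. So $M$ has rank
$3(n-m)-(n-2m)=N$. By (\ref{det}) with $w=(\omega+1)h$, a minor of
$M$ of order $N$ which involves $j$ multiples of $R$ has absolute
value
\begin{equation}
 \label{minor}
 \ll\exp\bigl((D-1-m+j\theta)h\bigr).
\end{equation}
Since $P$ and $Q$ are relatively prime with $\deg P=n$, the
$2(n-m)$ rows $T^iP$ and $T^iQ$ are linearly independent. Hence
some minor with $j=m$ is a non-zero integer. As $\theta\le1/2$, the
estimate (\ref{minor}) gives $m\le 2D$.

We now bound the norm of $\ua$. The vectors $T^i\ua$ remain
linearly independent modulo every prime, so their exterior product
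is a primitive integer vector. Up to order and signs, its
coordinates are proportional to the minors of $M$ of order $N$, and
so these minors are the products of the coordinates by a non-zero
integer. Using (\ref{minor}) with $j\le n$, we deduce that
\[
 \|\ua\|^{n-2m}
 \ll\|\ua\wedge T\ua\wedge\dots\wedge T^{n-2m-1}\ua\|
 \ll e^{(D+n\theta)h}\le e^{4n\theta h/3}.
\]
The first inequality holds by homogeneity and compactness, since
this exterior product vanishes for no non-zero real vector $\ua$.
As $n-2m\ge n/2$, we obtain $\|\ua\|\le e^{3\theta h}$.

We thus have two relations
\[
 C_iR_i=U_iP+V_iQ\qquad(i=1,2)
\]
with integer polynomials $C_i,U_i,V_i$ of degree at most $2D$ and
height at most $e^{3\theta h}$. Here $C_i\neq0$, because $P$ and
$Q$ have no non-trivial relation of degree less than $n$. The
polynomial $B=U_1V_2-U_2V_1$ has the required degree and height,
and satisfies
\begin{equation}
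 \label{cramer}
 BP=V_2C_1R_1-V_1C_2R_2,\qquad BQ=U_1C_2R_2-U_2C_1R_1.
\end{equation}
If $B$ were zero, then $R_1$ would divide $V_1C_2$ and $U_1C_2$,
whose degrees are less than $n$. This would give $U_1=V_1=0$,
although $C_1R_1\neq0$. So $B\neq0$.

Finally, (\ref{resultant}) gives
$\min\{\ell(P),\ell(Q)\}\le2nh+O(1)$. Evaluating (\ref{cramer}) at
$\xi$ and using $D(1+\theta)\le n\theta/2$, we find
\[
 \ell(B)\ge\omega(1+\theta)h-6\theta h-2nh-O(1)
 \ge(3n/2-6)\theta h-O(1)\ge n\theta h.
 \qedhere
\]
\end{proof}

\begin{proposition}
 \label{criterion}
Suppose also that $A\ge2$ and $D<\sqrt{nA}/27$. Then, for every
sufficiently large $X_0$, the condition (P) with $\omega=2n-D$
fails at some point of $[X_0,X_0^A]$.
\end{proposition}

\begin{proof}
Suppose that (P) holds on the whole interval. Put $h_0=\log X_0$,
\[
 u_0=21Dh_0/n \et u_1=2Ah_0.
\]
For $u_0\le u\le 7h_0/2$, apply Lemma \ref{small-degree} with
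$h=h_0$ and $\theta=u/(7h_0)$. For $7h_0/2<u\le u_1$, apply it with
$h=2u/7$ and $\theta=1/2$. In both cases we get a non-zero
$B_u\in\bZ[T]$ with
\[
 \deg B_u\le4D,\quad h(B_u)\le u \et \ell(B_u)\ge nu/7.
\]

The polynomial $B_{u_1}$ has at most $4D$ non-constant irreducible
factors $F$, counted with multiplicity. Those with
$\ell(F)<nh(F)/14$ contribute at most $nu_1/14+O(1)$ to
$\ell(B_{u_1})$. So one of the factors satisfies both
\begin{equation}
 \label{factor}
 \ell(F)\ge\frac{n\,h(F)}{14}
 \et
 \ell(F)\ge\frac{nu_1}{56D}-O(1)=\frac{nAh_0}{28D}-O(1).
\end{equation}

We bound the height of $F$ by an argument of \cite{DS}. By
Gel'fond's lemma, there is a constant $c_1$ such that every
non-zero multiple $G$ of $F$ of degree at most $n$ has
$h(G)>h(F)-c_1$. Put $u=h(F)-c_1$, so that $u<u_1$. If $u\ge u_0$,
then $B_u$ is relatively prime to $F$, and (\ref{resultant}) gives
$nu/14\le8Du+O(1)$. This is impossible for large $h_0$, since
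$8D\le n/25$. Therefore $h(F)\le u_0+c_1$.

One of the two polynomials given by (P) at $X_0$ is relatively
prime to $F$. Applying (\ref{resultant}) once more, we get
\[
 \min\{\ell(F),\omega h_0\}\le4Dh_0+nu_0+O(1)=25Dh_0+O(1).
\]
As $\omega>25D$, the minimum is $\ell(F)$. This contradicts
(\ref{factor}) for large $h_0$, because $nA>700D^2$.
\end{proof}

\section{Construction of algebraic approximations}

Fix an integer $r\ge300$ and put $\xi=\xi_r$. This number is
irrational, as its binary expansion is not ultimately periodic. In
this section and the next, $k$ is a large integer and implied
constants depend only on $r$. We write
\[
 t=t_k=2^{(r+1)^k},\qquad s=t^{-r},\qquad
 \beta=\sum_{i=0}^{k-1}2^{-(r+1)^i}.
\]
Then $\beta$ is a rational number with denominator $t^{1/(r+1)}$,
and
\begin{equation}
 \label{tail}
 \xi=\beta+t^{-1}\bigl(1+s+O(s^{r+2})\bigr).
\end{equation}

\begin{lemma}
 \label{pade}
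For each integer $j$ with $1\le j\le r/2$, there is a real
algebraic number $\alpha_j$ of degree at most $r+j$ with
\[
 H(\alpha_j)\ll t^{j+2} \et |\xi-\alpha_j|\asymp t^{-1-(2j+1)r}.
\]
\end{lemma}

\begin{proof}
By linear algebra, there are polynomials $U,V\in\bZ[S]$, not both
zero and independent of $k$, with $\deg U\le j$ and $\deg V\le j-1$,
such that $S^{2j}$ divides
\[
 E(S)=(1+S)^rU(S)-V(S).
\]
Recall that a non-zero polynomial with at most $m$ terms has no
non-zero root of multiplicity $m$ or more (this lemma of Haj\'os
amounts to the non-vanishing of a Vandermonde determinant). As a
polynomial in $1+S$, the polynomial $E$ has at most $2j+1$ terms,
and it is non-zero since $\deg V<r$. So the coefficient $b$ of
$S^{2j}$ in $E$ is non-zero. We also have $V(0)\neq0$. Otherwise
$U(0)=V(0)=0$, and $E/S$ would have at most $2j-1$ terms in $1+S$
while vanishing to order $2j-1$ at $S=0$.

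Consider the polynomial
\[
 R(Z)=Z^rU(tZ-1)-(tZ-1)V(tZ-1).
\]
The substitution $Z=(1+S)/t$ turns it into $sE(S)-(S-s)V(S)$. For
$S=s+\lambda s^{2j+1}$ with bounded $\lambda$, this equals
\[
 s^{2j+1}\bigl(b-\lambda V(0)+O(s)\bigr).
\]
So $R$ is non-zero and has a real root $z$ for which $\lambda$
tends to $b/V(0)\neq0$ as $k\to\infty$. Put $\alpha_j=\beta+z$.
Since $2j+1<r+2$, the formula (\ref{tail}) gives
$|\xi-\alpha_j|\asymp t^{-1}s^{2j+1}$.

The degree of $R$ is at most $r+j<2(r+1)$. So $t^2R(T-\beta)$ has
integer coefficients, and its height is $\ll t^{j+2}$. As it
vanishes at $\alpha_j$, we conclude by Gel'fond's lemma.
\end{proof}

\begin{proposition}
 \label{numbers}
Let $k$ be sufficiently large, let $h$ be a real number with
$30\le h\le r/10$, and put $X=t_k^h$. There is an algebraic number
$\alpha$ of degree at most $r+h$ with
\[
 X^{1/2}\le H(\alpha)\le X \et |\xi_r-\alpha|\le X^{-2r+7r/h}.
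\]
\end{proposition}

\begin{proof}
Take $\alpha=\alpha_j$ with $j=[h]-3$. Since $h-4<j\le h-3$, all
the upper bounds follow from Lemma \ref{pade}. By the same lemma,
the numbers $\alpha_j$ and $\alpha_{j+1}$ are distinct, have degree
at most $11r/10$, and differ by $\ll t^{-2jr}$. So
(\ref{liouville}) gives
\[
 H(\alpha_j)\gg t^{20j/11}/H(\alpha_{j+1})\gg t^{9j/11-3}.
\]
The last exponent exceeds $h/2+1$ because $h\ge30$.
\end{proof}

\section{Approximation by algebraic integers}

We keep the notation of Section 4, and denote by $\dZ{x}$ the
distance between a real number $x$ and $\bZ$. Roy's criterion for
cubic integers (Lemma 6.1 of \cite{Ro}) rests on simultaneous
approximations to the first powers of $\xi$ which fail for the next
power. The numbers $\xi_r$ have such approximations in large
degree.

\begin{lemma}
 \label{dual}
Let $y$ be an integer with $3\le y\le r$, and put $N=2r-y+2$. There
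is an integer $x$ with $x\asymp t^{r(y+1)-y+1}$ such that
\[
 \dZ{x\xi^j}\ll t^{1-y}\quad(0\le j<N) \et \dZ{x\xi^N}\gg1.
\]
\end{lemma}

\begin{proof}
Put $i=r-y$, so that $N=i+r+2$, and define
\[
 F(S)=\sum_{a=0}^y\binom{-i}{a}S^a,\qquad x=t^{i+1+ry}F(s).
\]
Then $x$ is an integer of the stated size. For $0\le l\le N$, write
$F(S)(1+S)^l=\sum_a c_a(l)S^a$. The integers $c_a(l)$ do not depend
on $k$, and
\[
 c_a(l)=\binom{l-i}{a}\qquad(0\le a\le y).
\]
Since $xs^{r+2}\ll t^{1-y}$, the formula (\ref{tail}) gives, for
$0\le j\le N$,
\[
 x\xi^j=\sum_{l=0}^j\sum_a\binom{j}{l}c_a(l)\,\beta^{j-l}\,t^{\nu}
        +O(t^{1-y}),
\]
where $\nu=i+1-l+r(y-a)$. A term of this sum is an integer whenever
$j-l\le(r+1)\nu$. We distinguish three cases.

If $a>y$, then $\nu\le1-y$ and the term is $O(t^{1-y})$.

If $a=y$, the coefficient $c_y(l)$ vanishes for $i\le l<i+y$. For
$l\ge i+y$, we have again $\nu\le1-y$. For $l<i$, we have $\nu\ge2$
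and $j-l\le \nu+r+1\le(r+1)\nu$, so the term is an integer.

If $a<y$, then $\nu\ge N-1-l$. So the term is an integer when
$j<N$, and also when $j=N$ and $\nu\ge1$. There remain the two
terms with $j=N$, $a=y-1$ and $l\in\{N-1,N\}$, whose sum is
\[
 N\binom{r+1}{y-1}\beta+O(t^{-1}).
\]

This proves the estimate for $j<N$. It also shows that, as
$k\to\infty$, the quantity $\dZ{x\xi^N}$ tends to
$\dZ{N\binom{r+1}{y-1}\xi}$. This limit is positive since $\xi$ is
irrational.
\end{proof}

\begin{proposition}
 \label{monic}
Let $k$ be sufficiently large, let $1\le h\le r/10$, and put
$X=t_k^h$. Every algebraic integer $\alpha$ of degree at most
$2r-h-1$ and height at most $X$ satisfies
\[
 |\xi_r-\alpha|\ge X^{-r-4r/h}.
\]
\end{proposition}

\begin{proof}
We may assume that $|\xi-\alpha|\le1$. Apply Lemma \ref{dual} with
$y=[h]+3$. The degree of $\alpha$ is at most $N$. So the product of
its minimal polynomial by a suitable power of $T$ is a monic
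polynomial $P$ of degree $N$, with $H(P)\le X\le t^{y-2}$. We get
\[
 |xP(\xi)|\ge\dZ{x\xi^N}-H(P)\sum_{j<N}\dZ{x\xi^j}\gg1,
\]
and therefore $|\xi-\alpha|\gg|P(\xi)|/H(P)\gg t^{1-r(y+1)}$. The
conclusion follows as $y+1\le h+4$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
We take $c=5000$ and put $\Delta=\sqrt{nA}$, so that
$5000\le\Delta\le n$. Proposition \ref{criterion} with
$D=\Delta/200$ gives $\omega(n,A)\le2n-\Delta/200$. Suppose next
that (A) holds with $\omega=2n-\Delta/5000$ on $[X_0,X_0^A]$, for a
large $X_0$. By Lemma \ref{AtoP}, the condition (P) holds with
$\omega=2n-\Delta/500$ on $[X_0^2,X_0^{A/3}]$. This contradicts
Proposition \ref{criterion}, applied with $A/6$ in place of $A$.
So $\omega^*(n,A)\le2n-\Delta/5000$.

Both exponents are non-negative, so the lower bounds are trivial
when $A>n/10^5$. Otherwise, put
\[
 h_0=\sqrt{n/(6A)},\qquad h_1=6Ah_0=\sqrt{6nA},\qquad
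 r=n-\lceil h_1\rceil.
\]
Then $h_0\ge30$ and $h_1\le n/100\le r/10$. For $h_0\le h\le h_1$,
we have $r+h\le n$ and
\[
 2r-7r/h\ge2n-2h_1-2-7h_1\ge2n-10h_1.
\]
By Proposition \ref{numbers}, the number $\xi_r$ satisfies (A) with
$\omega=2n-10h_1$ on $[t_k^{h_0},t_k^{h_1}]$, for every large $k$.
By Lemma \ref{AtoP}, it also satisfies (P) with $\omega=2n-100h_1$
on
\begin{equation}
 \label{interval}
 [t_k^{2h_0},t_k^{2Ah_0}].
\end{equation}
As $100h_1\le245\Delta$, this proves the lower bounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{density}]
Take $A=\epsilon^2n/10^5$ in the above construction. Then
$245\Delta\le\epsilon n$, so $\xi_r$ satisfies (P) and (A) with
$\omega=(2-\epsilon)n$ on the intervals (\ref{interval}). In the
variable $\log\log X$, these intervals have length $\log A$ and
recur with period $\log(r+1)\le\log n$. So their complement has
density $O_\epsilon(1/\log n)$.

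For the converse, let $\xi$ be any real number and apply
Proposition \ref{criterion} with $A=n$ and $D=n/200$. Every
interval $[X_0,X_0^n]$ with large $X_0$ contains a point $X$ at
which (P) fails with exponent $(2-1/200)n$. Then (P) with exponent
$(2-\epsilon)n$ fails on the whole of $[X^{798/799},X]$. The union
of these intervals has lower density $\gg1/\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-integers}]
Put
\[
 h_0=3\sqrt{n/A},\qquad h_1=Ah_0=3\sqrt{nA},\qquad
 r=\lceil(n+h_1+1)/2\rceil,
\]
and take $X_0=t_k^{h_0}$ with $k$ large. We have $h_0\ge30$ and
$h_1\le n/20\le r/10$. For $h_0\le h\le h_1$, we also have
$r+h\le n\le2r-h-1$ and $r/h\le n/h_0=h_1/9$. It follows that
\[
 2r-\frac{7r}{h}\ge n+1
 \et
 r+\frac{4r}{h}\le\frac n2+\frac{17h_1}{18}+\frac32
 \le\frac n2+3\sqrt{nA}.
\]
So (a) follows from Proposition \ref{numbers}, and (b) from
Proposition \ref{monic}.
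\end{proof}

\end{document}
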